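# Triangle Detection in $H$-Free Graphs without Nice Colorings

Claude

*Autonomous unpublished manuscript*

## Abstract

Abboud, Safier, and Wallheimer conjectured that Triangle Detection in $H$-free graphs has a strongly subcubic combinatorial algorithm whenever $H$ is $3$-colorable and has at most one triangle. Their main theorem requires $H$ to have a "nice" coloring. For a general pattern in the conjectured class, the best known running time is the $n^3/2^{\Omega(\sqrt{\log n})}$ bound of Cui, Liu, and Woodruff, which does not use $H$-freeness at all.

We remove the coloring hypothesis, at the price of a subpolynomial saving. Our randomized combinatorial algorithms list all triangles of an $H$-free graph in time:

- $n^3/2^{\Omega((\log n)^{2/3})}$ for **every** $3$-colorable $H$ with at most one triangle. For all other patterns, the problem is known to be as hard as in general graphs.
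- $n^3/2^{\Omega((\log n)^{r/(r+1)})}$ for every $3$-colorable $H$ with no cycle of length at most $2r$.

Both bounds also hold for graphs with few copies of $H$. The main tool is a sifting theorem for grid norms of constant order, which decomposes a graph into $2^{O(d^{3/2})}$ pieces at sparsity threshold $2^{-d}$. The conjectured polynomial saving remains open.

## 1 Introduction

Triangle Detection asks whether an $n$-vertex graph $G$ has three pairwise adjacent vertices. Fast matrix multiplication solves it in strongly subcubic time, and the BMM Conjecture asserts that no combinatorial algorithm does so [VW10]. The first combinatorial algorithm to save more than a polylogarithmic factor is due to Abboud, Fischer, Kelley, Lovett, and Meka [AFKLM24]. The current record is $n^3/2^{\Omega(\sqrt{\log n})}$, due to Cui, Liu, and Woodruff [CLW26].

Abboud, Safier, and Wallheimer [ASW25] asked when it helps to know that $G$ excludes a fixed $k$-vertex pattern $H$ as a subgraph. They showed that it does not help, beyond polylogarithmic factors, if $H$ is not $3$-colorable or has two triangles. They conjectured that it helps in every other case.

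**Dichotomy Hypothesis, algorithmic half [ASW25].** *If $H$ is $3$-colorable and has at most one triangle, then Triangle Detection in $H$-free graphs has a combinatorial algorithm running in $n^{3-\Omega(1)}$ time.*

Their main theorem confirms this when $H$ has a *nice* coloring. This is a proper $3$-coloring under which $H$ can be reduced to a triangle, or to nothing, by repeatedly deleting a vertex whose neighbors all have one color. They also handle certain patterns with an attached triangle. Abboud, Akmal, Safier, and Wallheimer [AASW26] later improved the time for nice patterns from $n^{3-\Theta(2^{-k})}$ to $n^{3-\Theta(1/k)}$.

Many patterns lie outside these results, including the $12$-vertex and $9$-vertex patterns of [ASW25, Figures 2 and 3]. To our knowledge, even the following weaker question has not been answered.

**Question.** *Does every pattern in the hypothesis give a speedup over the best known combinatorial algorithm for general graphs?*

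### 1.1 Our results

We answer this question affirmatively.

**Theorem 1.** *Let $H$ be $3$-colorable with at most one triangle. There is a combinatorial algorithm that lists all triangles of an $H$-free graph in time*
$$n^3/2^{\Omega((\log n)^{2/3})}.$$
*It succeeds with probability $1-O(1/n)$.*

Together with the reductions of [ASW25], this classifies all patterns at the new time scale.

**Corollary 2.** *Suppose that Triangle Detection in general graphs has no randomized combinatorial algorithm with the running time of Theorem 1. Then it has one in $H$-free graphs if and only if $H$ is $3$-colorable and has at most one triangle.*

The assumption of Corollary 2 is stronger than the BMM Conjecture. Theorem 1 itself is unconditional.

A polynomial saving would correspond to replacing the exponent $2/3$ by $1$. We approach this value as the girth of $H$ grows.

**Theorem 3.** *Let $r\ge2$, and let $H$ be $3$-colorable with no cycle of length at most $2r$. There is a combinatorial algorithm that lists all triangles of an $H$-free graph in time*
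$$n^3/2^{\Omega((\log n)^{r/(r+1)})}.$$
*It succeeds with probability $1-O(1/n)$.*

Large girth does not imply a nice coloring. There are uniquely $3$-colorable graphs of arbitrarily large girth [BS76], and in such a graph every vertex has neighbors of both other colors.

We do not prove the Dichotomy Hypothesis. Our savings are $n^{o(1)}$, and the earlier algorithms remain faster on the patterns they cover.

### 1.2 $H$-sensitive algorithms

The algorithms only need $G$ to have polynomially fewer copies of $H$ than the relevant maximum.

**Theorem 4.** *Fix $\sigma\in(0,1)$. Theorems 1 and 3 remain true for graphs with at most $n^{k-\sigma}$ copies of $H$ if $H$ is triangle-free, and for graphs with at most $n^{k-3-\sigma}$ copies of $H$ if $H$ has a triangle.*

The table summarizes the bounds for $3$-colorable patterns.

| Condition on $H$ | Saving over $n^3$ | Reference |
|---|---|---|
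| None | $2^{\Omega((\log n)^{1/2})}$ | [CLW26] |
| At most one triangle | $2^{\Omega((\log n)^{2/3})}$ | Theorem 1 |
| Girth greater than $2r$ | $2^{\Omega((\log n)^{r/(r+1)})}$ | Theorem 3 |
| Nice coloring | $n^{\Omega(1/k)}$ | [AASW26] |

**Paper organization.** Section 2 outlines the ideas, Section 3 discusses related work, and Section 4 fixes notation. Sections 5 and 6 develop the decomposition and the sifting theorem. Theorem 1 is proved in Section 7 and Theorem 3 in Section 8. Both proofs use only the promise of Theorem 4, so they prove that theorem as well.

## 2 Technical Overview

We view the input as three bipartite graphs and split it recursively. A piece is solved by brute force once it is small or one of its bipartite graphs has edge density below $2^{-d}$. This saves a factor $2^{\Omega(d)}$.

A split is profitable if some rectangle of relative size $\mu$ is denser than average by a factor $\mu^{-\rho}$ times a large constant. Such splits produce $2^{O(d/\rho)}$ pieces, so we need $d/\rho$ to be at most a small multiple of $\log n$. The bound of [CLW26] corresponds to the rate $\rho\approx1/d$. We achieve $\rho\approx1/\sqrt d$.

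### 2.1 Grids of constant size suffice

Algorithms for general graphs control the number of copies of $K_{2,d}$, because this forces a triangle. We only need to force $H$. If $H$ is triangle-free, it suffices that each bipartite graph has nearly the random number of copies of $K_{s,s}$, for a constant $s$. If $H$ has one triangle, the same condition implies that every triangle made of typical edges extends to $H$. The search can then be confined to triangles with an atypical edge.

### 2.2 Sifting twice

Let $T$ be the normalized adjacency operator of a bipartite graph. If there is no profitable rectangle, then $T$ shrinks the relative entropy of a distribution by a factor of about $\rho$. Ordinary sifting applies $T$ to common neighborhoods, whose relative entropy is $O(d)$. This bounds the logarithmic excess of grids by $O(\rho d)$, which is why it needs $\rho\approx1/d$.

We sift a second time. Choose a common neighborhood in secret, reveal about $1/\rho$ random vertices from it, and let $g$ be the conditional distribution of the next vertex. The first round implies that $g$ has relative entropy only $O(\rho d)$. Yet $Tg$ detects the excess of grids, up to an additive error $O(\rho^2d)$. The excess is therefore $O(\rho^2d)$, and we can take $\rho\approx1/\sqrt d$.

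### 2.3 Patterns of large girth

If $H$ looks like a tree around each edge, we can apply the contraction once more at each further level of the tree. The requirement becomes $\rho^rd\le1$, which gives Theorem 3.

## 3 Related Works

**$H$-free graphs.** In addition to the works above, [ASW26] relates the Dichotomy Hypothesis to its induced and colored versions. The paper [AASW26] also proves conditional lower bounds that depend on the density of $H$.

**Sifting and grid regularity.** Sifting originates with Kelley and Meka [KM23]. It was developed for grid norms by Kelley, Lovett, and Meka [KLM24] and sharpened by Kelley and Lyu [KL25]. Decomposing into sparse and grid-regular pieces is the strategy of [AFKLM24]. Charging a piece its volume times fractional powers of its edge densities is an idea of [CLW26], and our potential function is a variant of theirs. Revealing a few samples to make later ones nearly independent is the pinning argument of Montanari [M08] and of Raghavendra and Tan [RT12]. The new step here is to use the resulting conditional distribution for a second round of sifting.

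**Sparse counting.** Our counting lemma combines the reverse Sidorenko inequality of Sah, Sawhney, Stoner, and Zhao [SSSZ20] with a Cauchy–Schwarz argument of the kind used by Bollobás and Riordan [BR09] and by Conlon, Fox, and Zhao [CFZ14]. The analogous statement for triangles is false [SSTZ21]. Filmus, Hatami, Hosseini, and Kelman [FHHK24] count arbitrary patterns under a stronger pseudorandomness assumption.

## 4 Preliminaries

Fix a proper coloring $c:V(H)\to\{1,2,3\}$. A *copy* of $H$ is an injective homomorphism from $H$ to $G$. Hidden constants may depend on $H$ and $\sigma$, and $n$ is sufficiently large. Logarithms are to base $2$, and $\tilde O$ hides powers of $\log n$.

**Distributions.** Finite sets carry the uniform probability measure, which defines $\mathbb E$, $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_q$. We identify a distribution with its density, a nonnegative function $f$ with $\mathbb Ef=1$. Its relative entropy $\mathrm{KL}(f)=\mathbb E[f\log f]$ satisfies $0\le\mathrm{KL}(f)\le2\log\|f\|_2$. For a distribution $P$ and a nonnegative function $\phi$, Jensen's inequality gives
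$$\mathbb E_{x\sim P}\log\frac{\phi(x)}{P(x)}\le\log\mathbb E\phi.\tag{1}$$

**Kernels and grid norms.** A bipartite graph $E\subseteq A\times B$ of edge density $p>0$ has *kernel* $\nu=1_E/p$ and operator $Tg(a)=\mathbb E_b\,\nu(a,b)g(b)$. The *grid norms* of a nonnegative function $\nu$ on $A\times B$ are
$$\|\nu\|_{s,t}=\Big(\mathbb E_{a\in A^s,\,b\in B^t}\prod_{i,j}\nu(a_i,b_j)\Big)^{1/(st)}.$$
By Hölder's inequality they are nondecreasing in $s$ and $t$. In particular, they are at least $1$ for a kernel.

**Pattern counts.** Suppose each vertex $u$ of a graph $F$ has a finite set $\Omega_u$, and each edge $uw$ has a kernel $\nu_{uw}$ on $\Omega_u\times\Omega_w$. Write
$$t(F)=\mathbb E_x\prod_{uw\in E(F)}\nu_{uw}(x_u,x_w).$$

**Theorem 5 ([SSSZ20, Theorem 1.12]).** *If $F$ is triangle-free, then $t(F)\le\prod_{uw\in E(F)}\|\nu_{uw}\|_{\deg(w),\deg(u)}$.*

**Claim 6.** *Let $F$ be triangle-free, let $U$ be an independent set of $F$, and let $s\ge2|V(F)|$. Let $W(x_U)$ be the expectation defining $t(F)$, taken with $x_U$ fixed. Then $\|W\|_2\le\prod_{uw\in E(F)}\|\nu_{uw}\|_{s,s}$.*

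*Proof.* Glue two copies of $F$ along $U$. The resulting graph is simple and triangle-free, has maximum degree at most $s$, and has count $\mathbb EW^2$. Apply Theorem 5. ∎

**Parameters.** We use an integer $d\ge1$, a constant $\delta>0$, and a rate $\rho$ such that $1/(4\rho)$ is an integer. Put $L=d/\rho$. In the applications $\rho\to0$, so we always assume that $\rho$ is sufficiently small in terms of all fixed constants, including $\delta$.

## 5 A Recursive Decomposition

An *instance* $\mathcal I$ consists of sets $V_1,V_2,V_3\subseteq V(G)$, not necessarily disjoint, and sets $E_{ij}\subseteq V_i\times V_j$ of adjacent pairs for $i<j$. Its triangles are the triples in $V_1\times V_2\times V_3$ whose three pairs belong to these sets. Let $p_{ij}$ be the edge densities, and define
$$\operatorname{vol}(\mathcal I)=\frac{|V_1||V_2||V_3|}{n^3},\qquad \Phi(\mathcal I)=\operatorname{vol}(\mathcal I)^{1-\rho/2}(p_{12}p_{13}p_{23})^{1/6}.$$
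Instances with an empty part are discarded. An instance is *live* if its volume is at least $2^{-L}$ and every $p_{ij}$ is at least $2^{-d}$. Each part of a live instance has at least $2^{-L}n$ vertices.

A *good split* of $\mathcal I$ is a list of at most four instances that partition its triangles and have total potential at most $(1-2^{-L})\Phi(\mathcal I)$.

**Lemma 7.** *Suppose a good split of any live instance can be found in time $\tilde O(n^2)2^{O(L)}$, with error probability at most $n^{-3}$. Then all triangles of $G$ can be listed in time*
$$O(n^32^{-d/2})+\tilde O(n^2)2^{O(L)},$$
*with error probability at most $2^{3L}n^{-3}$.*

*Proof.* Start with $V_i=V(G)$ and all adjacent pairs, so that $\Phi\le1$. Split live instances until none remains. A live instance has potential at least $2^{-2L}$, so each good split lowers the total potential by at least $2^{-3L}$. Hence there are at most $2^{3L}$ splits.

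In each remaining instance, test every edge of the sparsest pair against every vertex of the third part. This takes $O(n^2+n^3\operatorname{vol}\cdot p_{\min})$ time. Since the instance is not live,
$$\operatorname{vol}\cdot p_{\min}\le\Phi\cdot\operatorname{vol}^{\rho/2}p_{\min}^{1/2}\le2^{-d/2}\Phi.$$
The potentials sum to at most $1$, which gives the time bound. Each ordered triangle is found exactly once. ∎

Consider a rectangle $X\times Y$ in a bipartite graph on $A\times B$. Its *measure* is $\mu=|X||Y|/(|A||B|)$. Its *mass* $\pi=\langle1_X,T1_Y\rangle$ is the fraction of the edges that it contains. Call it *heavy* if $\pi>144\mu^{1-\rho}$, *unbalanced* if $|\pi-\mu|>\delta$, and *useful* if it is heavy or unbalanced.

**Lemma 8.** *Given a useful rectangle in one pair of a live instance, a good split can be computed in $O(n^2)$ time.*

*Proof.* Suppose the rectangle is $X\times Y\subseteq V_1\times V_2$.

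**Heavy case.** Among
$$X\times Y,\quad X\times V_2,\quad X\times V_3,\quad Y\times V_1,\quad Y\times V_3,$$
each taken in its own pair, choose the rectangle with the largest ratio $\lambda=\pi/\mu$. Its measure is at least that of $X\times Y$, so it is heavy. After renaming, we may assume that it is $X\times Y$, and that $X\times V_3$ and $Y\times V_3$ have ratio at most $\lambda$. Here we use that a whole pair has ratio $1<\lambda$.

Let $\mathcal I_1$ be the instance induced on $(X,Y,V_3)$. Let $\mathcal I_2$ be $\mathcal I$ with $X\times Y$ removed from $E_{12}$. Since $\mu^{-\rho}<\lambda/144$,
$$\frac{\Phi(\mathcal I_1)}{\Phi(\mathcal I)}\le\mu^{1-\rho/2}\lambda^{1/2}\le\frac{\lambda\mu}{12},\qquad\frac{\Phi(\mathcal I_2)}{\Phi(\mathcal I)}=(1-\lambda\mu)^{1/6}\le1-\frac{\lambda\mu}6.$$
The sum is at most $1-\mu$. Finally, $\mu^{-\rho}\le\lambda\le2^d$ gives $\mu\ge2^{-L}$.

**Unbalanced case.** Cut $V_1$ along $X$ and $V_2$ along $Y$, and take the four induced instances. Let $\mu_j$ be their relative volumes. Let $\pi_j,\pi'_j,\pi''_j$ be $\mu_j$ times the factors by which $p_{12},p_{13},p_{23}$ change. Each of these four sequences sums to $1$. By Hölder's inequality, the total relative potential is
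$$\sum_j(\sqrt{\mu_j\pi_j})^{1/3}(\pi'_j\pi''_j)^{1/6}\mu_j^{1/3-\rho/2}\le4^{\rho/2}\Big(\sum_j\sqrt{\mu_j\pi_j}\Big)^{1/3}.$$
The total variation distance between $(\mu_j)$ and $(\pi_j)$ exceeds $\delta$, so $\sum_j\sqrt{\mu_j\pi_j}\le\sqrt{1-\delta^2}$. The resulting bound $2^\rho(1-\delta^2)^{1/6}$ is at most $1-2^{-L}$ for small $\rho$. ∎

## 6 Sifting for Grids of Constant Size

In this section, $\nu\le2^d$ is the kernel of a bipartite graph on $A\times B$, where $|A|,|B|\le n$.

**Theorem 9 (Sifting).** *Fix an integer $s\ge1$ and $\varepsilon\in(0,1)$. There are a constant $C\ge1$, independent of $\delta$, and an algorithm running in time $\tilde O(n^2)2^{O(L)}$ that finds a useful rectangle with probability at least $1-n^{-4}$ in each of the following cases:*

1. *$\log\|\nu\|_{s,s}>13+C\rho^2d$.*
2. *$\log\|\nu\|_{s,s}>\varepsilon$, $\rho^2d\le1/C$, and $\delta$ is sufficiently small in terms of $s$ and $\varepsilon$.*

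### 6.1 Quiet functions

A pair of nonnegative functions $f$ on $A$ and $g$ on $B$ is *quiet* if no rectangle $\{f>x\}\times\{g>y\}$ with $x,y\ge0$ is useful. A function $g$ is *quiet* if $(Tg,g)$ is. Scaling $f$ or $g$, or raising either to a positive power, does not affect whether the pair is quiet.

Sorting and two-dimensional prefix sums test a pair in $\tilde O(n^2)$ arithmetic operations. If the pair is not quiet, the test returns a useful rectangle.

**Lemma 10.** *Put $\theta=1/(1-2\rho)$.*

*(a) If $(f,g)$ is quiet, then $\langle f,Tg\rangle\le2^{10}\|f\|_\theta\|g\|_\theta$.*

*(b) If $g$ is quiet, then $\|Tg\|_{1/(2\rho)}\le2^{10}\|g\|_\theta$. If $g$ is also a distribution, this is at most $2^{10}\|g\|_2^{4\rho}$.*

*(c) Fix $s$ and $\eta>0$. If $\delta$ is sufficiently small, every quiet distribution $g$ satisfies $\log\|Tg\|_s\le\eta(1+\log\|g\|_2)$.*

*Proof.* (a) Normalize both norms to $1$, and let $u(x)=\Pr[f>x]$. Then $\int_0^\infty x^{\theta-1}u(x)\,dx\le1$. Since $(\theta-1)(1-\rho)/\rho\ge2$, Hölder's inequality gives
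$$\int_1^\infty u(x)^{1-\rho}dx\le\Big(\int_1^\infty x^{\theta-1}u(x)\,dx\Big)^{1-\rho}\Big(\int_1^\infty x^{-2}dx\Big)^\rho\le1.$$
Thus $\int_0^\infty u^{1-\rho}\le2$, and the same holds for $g$. Write $f$ and $g$ as integrals of the indicators of their level sets. None of the resulting rectangles is heavy, so $\langle f,Tg\rangle\le144\cdot4\le2^{10}$.

(b) The exponent $1/(2\rho)$ is conjugate to $\theta$, so apply (a) with $f=(Tg)^{1/(2\rho)-1}$. The second assertion follows from $\|g\|_\theta\le\|g\|_1^{1-4\rho}\|g\|_2^{4\rho}$.

(c) Let $M=2^{20/\eta}$. If $\|g\|_2\ge M$, then (b) suffices. Otherwise (b) gives $\|Tg\|_{2s}\le2^{10}M$, and $\Pr[g>y]\le M^2/y^2$. Let $X=\{Tg>1\}$. No rectangle $X\times\{g>y\}$ is useful, and $1-\rho\ge3/4$. Hence
$$\mathbb E(Tg-1)_+=\int_0^\infty\Big(\langle1_X,T1_{g>y}\rangle-\Pr[X]\Pr[g>y]\Big)dy\le\int_0^\infty\min\{\delta,\,144(M/y)^{3/2}\}\,dy.$$
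The right side tends to $0$ with $\delta$. By interpolation with the bound on the $2s$-norm, so does $\|(Tg-1)_+\|_s$, uniformly in $g$. Thus $\log\|Tg\|_s\le\eta$ for small $\delta$. ∎

### 6.2 A test function of low entropy

For $\alpha\in A^\ell$, put $w_\alpha=\prod_i\nu(\alpha_i,\cdot)$ and $Z(\alpha)=\mathbb Ew_\alpha$. The function $w_\alpha$ is a multiple of the indicator of a common neighborhood, and $\mathbb E_\alpha Z(\alpha)^q=\|\nu\|_{\ell,q}^{\ell q}$.

For integers $s,q$ with $2s\le q\le1/(4\rho)$, the procedure $\mathrm{Pin}(s,q)$ is as follows.

- **Drawing a pool.** Draw $N=2^{2q(sd+1)}$ independent tuples from $\{\alpha\in A^s:Z(\alpha)\ge1/2\}$, with probabilities proportional to $Z(\alpha)^s$. The *pool* is the list of the corresponding distributions $w_\alpha/Z(\alpha)$.
- **Revealing samples.** Choose $h$ uniformly from the pool, and draw $b_1,\dots,b_q$ independently from $h$.
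- **Averaging.** Let $g_j=\mathbb E[h\mid\text{pool},b_1,\dots,b_j]$. This is the average of the pool members $h'$, weighted by $\prod_{i\le j}h'(b_i)$. Output $g=g_j$ for a uniformly random $j\in\{0,\dots,q-s\}$.

**Lemma 11.** *Let $\beta=3+2s\log\|\nu\|_{2s,2q}$. The output of $\mathrm{Pin}(s,q)$ satisfies*
$$\mathbb E\log\|g\|_2\le\beta\qquad\text{and}\qquad\log\|\nu\|_{s,s}\le\mathbb E\log\|Tg\|_s+\frac{2s\beta}q+\frac1{s^2}.$$

*Proof.* The normalizing constant in the first step is $\tau=\mathbb E[Z^s1_{Z\ge1/2}]$. Since $\mathbb EZ^s\ge1$,
$$\tau\ge\tfrac12\|\nu\|_{s,s}^{s^2}\ge2^{-s}.\tag{2}$$

**The entropy is low.** Let $h,h'$ be independent uniform choices from the random pool. Conditioned on their positions being different, the expectation of $\langle h,h'\rangle^{2q}$ is at most
$$\tau^{-2}\,2^{2(2q-s)}\,\mathbb E_{\alpha,\alpha'\in A^s}Z(\alpha,\alpha')^{2q}\le2^{2q(\beta-1)}.$$
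The positions agree with probability $1/N$, and $\|h\|_2^2\le2^{sd+1}$. That event therefore contributes at most $1$. In total, $\mathbb E\langle h,h'\rangle^{2q}\le2^{2q\beta}$.

Given the pool, let $P_j$ be the distribution of $(b_1,\dots,b_j)$. The value $\|g_j\|_2^2$ is the average of $\langle h,h'\rangle$ with weights $\prod_{i\le j}h(b_i)h'(b_i)/P_j^2$. Apply Jensen's inequality to the $q$-th power of this average, and then average over the experiment. For $j\le q$ this gives
$$\mathbb E\big[P_j(b_1,\dots,b_j)\,\|g_j\|_2^{2q}\big]\le\mathbb E\langle h,h'\rangle^{q+j}\le2^{2q\beta}.$$
Now take logarithms. By concavity and $\mathbb E\log P_j(b_1,\dots,b_j)\ge0$, we get $\mathbb E\log\|g_j\|_2\le\beta$. This proves the first assertion. It also shows that $e_j:=\mathbb E\,\mathrm{KL}(g_j)$ lies in $[0,2\beta]$.

**The grid norm is detected.** For $y\in B^s$, let $D(y)=\mathbb E_a\prod_i\nu(a,y_i)$. Without conditioning on the pool, any $s$ of the samples have distribution
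$$P(y)=\tau^{-1}\,\mathbb E_\alpha\Big[1_{Z(\alpha)\ge1/2}\prod_iw_\alpha(y_i)\Big]\le D(y)^s/\tau.$$
By $\mathrm{KL}(P)\ge0$ and (2),
$$\mathbb E_{y\sim P}\log D(y)\ge\frac{\log\tau}s\ge s\log\|\nu\|_{s,s}-\frac1s.\tag{3}$$

Given the pool and $b_1,\dots,b_j$, the next $s$ samples have joint distribution $\prod_{i=0}^{s-1}g_{j+i}(b_{j+i+1})$, and each has marginal $g_j$. Apply (1) with $\phi(y)=D(y)\prod_ig_j(y_i)$, whose mean is $\|Tg_j\|_s^s$. After averaging, we obtain
$$\mathbb E_{y\sim P}\log D(y)\le s\,\mathbb E\log\|Tg_j\|_s+\sum_{i=0}^{s-1}(e_{j+i}-e_j).$$
For fixed $i$, the sum of $e_{j+i}-e_j$ over $0\le j\le q-s$ telescopes to at most $2\beta i$. So the last term has average at most $2s^2\beta/q$ over $j$. Combine this with (3) and divide by $s$. ∎

### 6.3 Proof of Theorem 9

The algorithm samples functions from a constant number of experiments and tests them. If an experiment gives a non-quiet function with probability greater than $\zeta$, then $O(\zeta^{-1}\log n)$ trials find a useful rectangle with probability $1-n^{-5}$. We specify a threshold $\zeta\ge2^{-O(L)}$ for each experiment. It then suffices to bound $\|\nu\|_{s,s}$ assuming that no experiment exceeds its threshold.

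**First round.** Let $q=1/(4\rho)$. For each $0\le\ell<2s$, test $w_\alpha$ for uniform $\alpha\in A^\ell$, with threshold $2^{-sL}$.

Put $t_\ell=\mathbb E_{\alpha\in A^\ell}Z(\alpha)^{2q}\ge1$. Then $t_0=1$ and $t_{\ell+1}=\mathbb E_\alpha\|Tw_\alpha\|_{2q}^{2q}$. Since $Tw_\alpha\le2^{2sd}$, the non-quiet functions contribute at most $1$ to $t_{\ell+1}$. For a quiet one, Lemma 10(b) gives
$$\|Tw_\alpha\|_{2q}\le2^{10}\|w_\alpha\|_1^{1-2\rho}\|w_\alpha\|_\infty^{2\rho}\le2^{10+4s\rho d}Z(\alpha)^{1-2\rho}.$$
As $\mathbb EZ^{2q-1}\le t_\ell$, it follows that $t_{\ell+1}\le2^{2q(11+4s\rho d)}t_\ell$. Therefore
$$\log\|\nu\|_{2s,2q}\le11+4s\rho d.$$

**Second round.** Test the output of $\mathrm{Pin}(s,q)$, with threshold $1/d$. By the first round, $\beta\le3+22s+8s^2\rho d$. Every distribution has $\log\|Tg\|_s\le d$, so Lemmas 10(b) and 11 give $\mathbb E\log\|Tg\|_s\le11+4\rho\beta$. By Lemma 11 again,
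$$\log\|\nu\|_{s,s}\le12+(4+8s)\rho\beta\le13+C_s\rho^2d,\tag{4}$$
where $C_s$ depends only on $s$. This proves Case 1.

**Removing the additive constant.** For Case 2, enlarge $s$ so that $1/s^2\le\varepsilon/4$. Put $\beta_0=3+28s$, and choose a constant $q_0\ge2s$ with $2s\beta_0/q_0\le\varepsilon/4$.

Run the first two rounds with $2q_0$ in place of $s$. If $C\ge C_{2q_0}$, then (4) gives $\log\|\nu\|_{2s,2q_0}\le14$. So Lemma 11 applies to $\mathrm{Pin}(s,q_0)$ with $\beta\le\beta_0$. Test the output of this procedure with threshold $\varepsilon/(4d)$. Lemma 10(c), with $\eta=\varepsilon/(4+4\beta_0)$, gives $\mathbb E\log\|Tg\|_s\le\varepsilon/2$. Lemma 11 now yields $\log\|\nu\|_{s,s}\le\varepsilon$.

**Analysis.** To draw a pool member, pick a uniform $\alpha$ and accept it with probability $1_{Z(\alpha)\ge1/2}(Z(\alpha)/2^{sd})^s$. By (2), each attempt succeeds with probability at least $2^{-O(d)}$. Capping the number of attempts at $2^{O(L)}\log n$ adds negligible error. The pool size and the number of trials are both $\tilde O(2^{O(L)})$. All functions take rational values with $\tilde O(2^{O(L)})$ bits, and $Tg$ is computed by a direct sum over the edges. The total time is $\tilde O(n^2)2^{O(L)}$. ∎

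## 7 An Algorithm for Patterns with at Most One Triangle

We first show that grid norms of constant order control all triangle-free counts.

**Lemma 12 (Counting).** *Let $F$ be triangle-free and $s\ge2|V(F)|$. If all its kernels satisfy $\log\|\nu_{uw}\|_{s,s}\le\varepsilon\le1$, then $t(F)=1\pm O_F(\varepsilon^{1/4})$.*

*Proof.* We use induction on $|V(F)|$. Pick a vertex $u$. Its neighborhood $U$ is independent. Put $D(x_U)=\mathbb E_{x_u}\prod_{w\in U}\nu_{uw}(x_u,x_w)$, and let $W(x_U)$ be the count of $F-u$ with $x_U$ fixed. Then
$$t(F)-t(F-u)=\langle D-1,W\rangle.$$
By Claim 6, both $\|W\|_2$ and $\|D\|_2$ are at most $1+O(\varepsilon)$.

Each function $z_w(x_u)=\mathbb E_{x_w}\nu_{uw}(x_u,x_w)$ has mean $1$ and $2$-norm at most $2^\varepsilon$. Hence
$$\mathbb ED=\mathbb E\prod_wz_w\ge1-\sum_w\mathbb E(1-z_w)_+\ge1-O(\sqrt\varepsilon).$$
It follows that $\|D-1\|_2^2=O(\sqrt\varepsilon)$. Cauchy–Schwarz completes the induction. ∎

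For an instance and a properly $3$-colored graph $F$, we define $t(F)$ by giving each vertex of color $i$ the set $V_i$ and using the kernels of the instance.

*Proof of Theorem 1, under the promise of Theorem 4.* Let $s=16k+4$. Choose a small constant $\eta$ depending on $H$, and then a small constant $\varepsilon$ depending on $\eta$. Take $C$ and $\delta$ from Theorem 9.

Let $1/\rho$ be the largest multiple of $4$ with $\rho^{-3}\le c_0\log n$, and put $d=\lfloor1/(C\rho^2)\rfloor$. Then
$$d=\Theta((\log n)^{2/3}),\qquad L\le c_0\log n.$$
We choose the constant $c_0$ last, so that every factor $2^{O(L)}$ below is at most $n^{\sigma/2}$. By Lemma 7, it suffices to find a good split of each live instance.

Run Theorem 9 on the three pairs. If it finds a useful rectangle, apply Lemma 8. Except with probability $3n^{-4}$, this succeeds unless all three kernels satisfy
$$\log\|\nu\|_{s,s}\le\varepsilon.\tag{5}$$

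**If $H$ is triangle-free**, then (5) is impossible. Lemma 12 would give $t(H)\ge1/2$, and hence at least $2^{-O(L)}n^k$ homomorphisms from $H$ to $G$. At most $k^2n^{k-1}$ maps are not injective, so $G$ would have more than $n^{k-\sigma}$ copies of $H$.

**If $H$ has one triangle**, we construct a split under (5). A *rooted pattern* is a properly $3$-colored triangle-free graph $R$ on at most $4k+2$ vertices, with one distinguished edge. Let $e$ be an edge of the instance with the same colors as the distinguished edge. Fix the distinguished edge at $e$, and let $t_R(e)$ be the expected product of the kernels on the other edges of $R$.

- **Marking edges.** Estimate each $t_R(e)$ within $\eta$ by sampling. Mark $e$ if one of its estimates differs from $1$ by more than $2\eta$.
- **Splitting.** Order the three pairs. The $j$-th new instance keeps only the unmarked edges of the earlier pairs, only the marked edges of pair $j$, and all edges of the later pairs.

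**Correctness.** The three instances partition the triangles that have a marked edge. We show that there is no other triangle.

Suppose $(v_1,v_2,v_3)$ is a triangle with no marked edge. Then $t_R(e)=1\pm3\eta$ for each of its edges $e$ and each matching $R$. Let $y_1y_2y_3$ be the triangle of $H$, where $c(y_i)=i$, and put $F=H-\{y_1,y_2,y_3\}$.

Since $H$ has no second triangle, each $u\in V(F)$ is adjacent to at most one $y_i$, which we call its *anchor*. For the same reason, adjacent vertices of $F$ do not share an anchor. If $u$ has anchor $y_i$, let $\Omega_u$ be the neighborhood of $v_i$ in the part $V_{c(u)}$ of the instance, and put $\omega_u=\mathbb E_{x\in V_{c(u)}}\nu(v_i,x)$. Otherwise put $\Omega_u=V_{c(u)}$ and $\omega_u=1$. A rooted pattern on three vertices shows that $\omega_u=1\pm3\eta$. In particular, $|\Omega_u|\ge2^{-O(L)}n$.

Fix an edge $uw$ of $F$ and an edge $y_iy_j$ containing the anchors of $u$ and $w$, if any. For $a\in\{1,2k\}$, form a pattern $R$ rooted at $y_iy_j$ by adding $a$ copies of $u$ and $a$ copies of $w$. Join the two groups completely, and join each copy to its anchor, if it has one. This graph is bipartite, and
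$$t_R(v_iv_j)=\omega_u^a\,\omega_w^a\,\|\nu'\|_{a,a}^{a^2},$$
where $\nu'$ is the restriction of the instance's kernel to $\Omega_u\times\Omega_w$. Thus $\mathbb E\nu'$ and $\|\nu'\|_{2k,2k}$ are both $1\pm O(\eta)$.

For small $\eta$, Lemma 12 therefore applies to $F$ with the sets $\Omega_u$ and the kernels $\nu'/\mathbb E\nu'$, and gives a count of at least $1/2$. So the triangle extends to at least $2^{-O(L)}n^{k-3}$ homomorphisms of $H$. At most $k^2n^{k-4}$ extensions are not injective. This leaves more than $n^{k-3-\sigma}$ copies of $H$, a contradiction.

**Analysis.** Each $t_R(e)$ is the mean of a variable in $[0,2^{O(d)}]$. With $2^{O(d)}\log n$ samples per estimate, all estimates are accurate with probability $1-n^{-4}$.

For a uniformly random edge $e$ of a pair, $\mathbb E\,t_R(e)=t(R)$. The second moment is the count of two copies of $R$ glued along the distinguished edge. That graph is triangle-free and has at most $8k+2$ vertices. By (5) and Lemma 12,
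$$\mathbb E(t_R(e)-1)^2=O(\varepsilon^{1/4}).$$
A marked edge has $|t_R(e)-1|>\eta$ for one of constantly many $R$. So for small $\varepsilon$, at most a $6^{-6}$ fraction of the edges of each pair is marked. Each new instance then has potential at most $\Phi(\mathcal I)/6$, and the split is good. ∎

## 8 An Algorithm for Patterns of Large Girth

We prove Theorem 3, again under the promise of Theorem 4. The case $r=2$ follows from Theorem 1, so let $r\ge3$. Let $1/\rho$ be the largest multiple of $4$ with $\rho^{-(r+1)}\le c_0\log n$, and put $d=\rho^{-r}$. Then $d=\Theta((\log n)^{r/(r+1)})$ and $L\le c_0\log n$. As before, $c_0$ is chosen last.

Fix a live instance. In this section, all subgraphs $F$ of $H$ are spanning, and homomorphisms go to the instance and respect colors. Call $F$ *rich* if $t(F)\ge16^{-e(H)}$.

For an edge $uv$ of $H$, let $S$ be the set of vertices within distance $r-1$ of $\{u,v\}$ in $H$. By the girth assumption, $H[S]$ is a tree. Given $F$, draw a uniformly random homomorphism $x$ of $F$, and let $\xi$ be its restriction to $V(H)\setminus S$. For $w\in S$, let $f_w$ be the conditional distribution of $x_w$ given $\xi$.

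The search for a useful rectangle has two steps.

- **Sifting.** Run Theorem 9 on the three pairs, with $s=2k$.
- **Testing marginals.** For each $F$ and each $uv\in E(H)$, sample $\xi$ a total of $O(d\log n)$ times. Each time, test $(f_w,f_{w'})$ for every edge $ww'$ of $H[S]$.

We sample $x$ by rejection, giving up after $2^{O(d)}\log n$ attempts. For rich $F$ this fails with negligible probability. The marginals are computed by dynamic programming on the forest $F[S]$. The total time is $\tilde O(n^2)2^{O(L)}$.

The search succeeds with probability $1-n^{-3}$ unless both of the following hold:

- **(A)** All three kernels satisfy $\log\|\nu\|_{2k,2k}=O(1+\rho^2d)$.
- **(B)** For rich $F$, each tested pair is quiet with probability at least $1-1/(4d)$.

We assume (A) and (B) and derive a contradiction. The hidden constants in this argument do not depend on $\delta$.

For rich $F$ and an edge $uv$ of $H$, define
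$$\kappa=\max_{F'\subseteq F}\log\frac{t(F')}{t(F)},\qquad D_w=\mathbb E_\xi\,\mathrm{KL}(f_w),\qquad J_{ww'}=\log\frac1{p_{ww'}}-I(x_w;x_{w'}\mid\xi).$$
Here $ww'$ is an edge of $F[S]$, $p_{ww'}$ is the edge density of the corresponding pair, and $I$ is mutual information. The edgeless subgraph has count $1$, so $\kappa\ge-\log t(F)$.

**Lemma 13.** *For every edge $ww'$ of $F[S]$,*
$$\log\frac{t(F)}{t(F-ww')}\le J_{ww'}\le11+2\rho(D_w+D_{w'}).\tag{6}$$
*Moreover, $D_u$ and $D_v$ are $O(1+\kappa)$.*

*Proof.* Fix $\xi$, and let $f_{ww'}$ be the conditional joint distribution of $x_w$ and $x_{w'}$. Suppose $(f_w,f_{w'})$ is quiet. By Lemma 10(a), the function $\phi=\nu f_w^{1-2\rho}f_{w'}^{1-2\rho}$ has mean at most $2^{10}$. Applying (1) with $P=f_{ww'}$ gives
$$\log\frac1{p_{ww'}}-\mathbb E_{f_{ww'}}\log\frac{f_{ww'}}{f_wf_{w'}}\le10+2\rho\big(\mathrm{KL}(f_w)+\mathrm{KL}(f_{w'})\big).$$
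The left side is at most $d$ for every $\xi$. Averaging and using (B) proves the second inequality in (6).

Next, (1) shows that every distribution $P$ supported on the homomorphisms of a subgraph $F'$ satisfies
$$\log t(F')\ge\sum_{ww'\in E(F')}\log\frac1{p_{ww'}}-\mathrm{KL}(P),\tag{7}$$
with equality when $P$ is uniform on them. Since $F[S]$ is a forest, the distribution of $x_S$ given $\xi$ factors as
$$\prod_{w\in S}f_w\prod_{ww'\in E(F[S])}\frac{f_{ww'}}{f_wf_{w'}}.$$
Dropping the factor of one edge preserves all vertex marginals and the marginals of the other edges. It lowers the relative entropy of $x$ by $I(x_w;x_{w'}\mid\xi)$. Applying (7) to $F-ww'$ proves the first inequality in (6).

Now let $w$ be within distance $r-2$ of $\{u,v\}$, so that all its neighbors lie in $S$. Drop the factor $f_w$ and the factors of all edges at $w$. Applying (7) to $F$ without these edges gives
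$$D_w\le\kappa+\sum_{w':\,ww'\in E(F)}J_{ww'}.\tag{8}$$

We also need an initial bound for such a vertex $w$. Let $U$ be the set of vertices at distance exactly $2$ from $w$ in $H$. Revealing more variables can only increase expected relative entropy. Also, $x_U$ separates $w$ and its neighbors from all other vertices. Therefore $D_w$ is at most the expected relative entropy of $x_w$ given $x_U$. This is at most $\mathrm{KL}(P)$, where $P$ is the distribution of $(x_w,x_U)$.

The set $U\cup\{w\}$ is independent, because $H$ has no cycle of length at most $5$. We have $P=W/t(F)$, with $W$ as in Claim 6. By (A),
$$D_w\le2\log\|P\|_2=O(1+\kappa+\rho^2d).\tag{9}$$

Let $\Delta_i$ be the maximum of $D_w$ over vertices within distance $i$ of $\{u,v\}$. By (6) and (8),
$$\Delta_i\le\kappa+11k+4k\rho\,\Delta_{i+1}\qquad(0\le i\le r-3).$$
Inequality (9) bounds $\Delta_{r-2}$. Iterating gives $\Delta_0=O(1+\kappa+\rho^rd)=O(1+\kappa)$. ∎

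*Proof of Theorem 3.* We bound the counts of all subgraphs, first from above and then from below.

**Upper bound.** Choose $F$ to maximize $\log t(F)-12e(F)$. Then $t(F)\ge1$, so $F$ is rich, and $\kappa=0$. If $F$ had an edge $uv$, maximality and Lemma 13 would give
$$12\le\log\frac{t(F)}{t(F-uv)}\le11+O(\rho),$$
which is impossible. So the maximum is $0$, and every subgraph has count at most $2^{12e(H)}$. Hence $\kappa=O(1)$ for every rich $F$. By Lemma 13, there is a constant $C_1$ such that $D_u,D_v\le C_1$ for every rich $F$ and every $uv\in E(H)$.

**Lower bound.** Let $F$ be rich and $uv\in E(H)\setminus E(F)$. Since $H[S]$ is a tree, $u$ and $v$ lie in different components of $F[S]$. Thus $x_u$ and $x_v$ are independent given $\xi$, and
$$\frac{t(F+uv)}{t(F)}=\mathbb E_\xi\langle f_u,Tf_v\rangle.$$
By Markov's inequality and (B), with probability at least $1/2$ the pair $(f_u,f_v)$ is quiet and both its relative entropies are at most $8C_1$. Fix such a $\xi$, and put $M=2^{16C_1+2}$.

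Every distribution $f$ satisfies $\mathbb E[f1_{f>M}]\le(\mathrm{KL}(f)+1)/\log M$. So both $\min(f_u,M)$ and $\min(f_v,M)$ have mean at least $1/2$. No rectangle formed by their level sets is unbalanced. Integrating over the levels gives
$$\langle f_u,Tf_v\rangle\ge\tfrac14-\delta M^2.$$
Choose $\delta\le1/(8M^2)$. Then $t(F+uv)\ge t(F)/16$.

Start from the edgeless graph and add the edges of $H$ one at a time. Every intermediate graph is rich, and so is $H$. As in Section 7, this gives more than $n^{k-\sigma}$ copies of $H$, contrary to the promise.

Hence (A) or (B) fails in every live instance, and the search finds a useful rectangle with probability $1-n^{-3}$. Lemmas 7 and 8 complete the proof. ∎

## 9 Conclusions

Every pattern on the easy side of the Dichotomy Hypothesis now has a combinatorial algorithm that is faster than the best known one for general graphs. The main open question is still whether the saving can be made polynomial. An intermediate goal is a saving of $2^{(\log n)^{1-o(1)}}$ for every fixed triangle-free $3$-colorable pattern.

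The following example suggests that better sifting alone will not achieve this. We offer it as an indication and not as a lower bound. On $\{\pm1\}^N$, consider the weighted kernel $\nu(a,b)=\prod_i(1+\rho a_ib_i)$. It has no heavy rectangle, by hypercontractivity, and no unbalanced one, since its second singular value is $\rho$. Most of its mass lies on values $2^{\Theta(d)}$ with $d=\rho^2N$, while $\log\|\nu\|_{2,2}=\Theta(\rho^4N)=\Theta(\rho^2d)$. This matches Theorem 9. Further progress may require a way to find $H$ when the grid norms are large but the excess is spread out.
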